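\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}

\title{Diophantine sextuples with strong elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Diophantine $m$-tuple over a field $k$ consists of $m$ distinct nonzero elements $a_1,\ldots,a_m$ of $k$ with $a_ja_l+1$ a square in $k$ whenever $j\ne l$. It is strong if the same holds for $j=l$. Dujella, Kazalicki and Petri\v{c}evi\'c found infinitely many rational Diophantine sextuples containing a strong pair. We show that over one explicit number field of degree $8$ there are infinitely many sextuples which are themselves strong. Over $\Q$ we sharpen their theorem: infinitely many strong pairs lie in $\gg\log H$ sextuples of height at most $H$ with any prescribed number of negative elements.
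\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. A Diophantine $m$-tuple over $k$ is a set of $m$ distinct nonzero elements of $k$ such that $xy+1$ is a square in $k$ for any two distinct members $x,y$. For $k=\Q$ one speaks of rational Diophantine $m$-tuples. An element $x$ is {\bf strong} if $x^2+1$ is a square in $k$, and a tuple is strong if all its elements are. Zero counts as a square.

The classical example is Fermat's set $\{1,3,8,120\}$. By the theorem of He, Togb\'e and Ziegler \cite{HTZ}, no five positive integers have this property. Rational tuples can be longer. Gibbs \cite{Gibbs} discovered the first sextuples, and Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} constructed infinitely many, with every combination of signs. The book \cite{book} gives an account of the subject.

Much less is known about strong tuples. Dujella and Petri\v{c}evi\'c \cite{DP} showed that there are infinitely many strong rational triples. To our knowledge, no strong rational quadruple has been found. The work closest to ours is \cite{DKP}, where Dujella, Kazalicki and Petri\v{c}evi\'c construct infinitely many rational triples that contain a strong pair and extend to a sextuple in infinitely many ways. We know of no earlier result giving more than two strong elements in infinitely many sextuples over a fixed number field.

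In this paper we raise the number of strong elements from two to the maximum, six, at the cost of enlarging the field. Put
$$
\alpha=\sqrt{11+8\sqrt2},\qquad F=\Q(\alpha),\qquad K=F(i).
$$
The norm of $11+8\sqrt2$ is $-7$, so $F\subset\R$ has degree $4$ and $K$ has degree $8$.

\begin{theorem}\label{thm:1}
The triple $\{\alpha,i,-i\}$ extends in infinitely many ways to a strong Diophantine sextuple $\{\alpha,i,-i,d,e,f\}$ over $K$. The extensions can be chosen so that $\{\alpha,d,e,f\}$ is a strong Diophantine quadruple over $F$, and so that among the $21$ squares involved only $i^2+1$ and $(-i)^2+1$ vanish.
\end{theorem}

In particular, the quartic field $F$ contains infinitely many strong quadruples. The elements $\pm i$ cannot be avoided in a statement of this form.

\begin{theorem}\label{thm:2}
Let $\{a,b,c\}$ be a Diophantine triple over a number field $k$. Suppose that infinitely many Diophantine sextuples over $k$ contain this triple together with a strong element outside it. Then the triple contains both square roots of $-1$.
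\end{theorem}

We will also see that $K$ is the smallest field over which the construction of \cite{DKMS}, applied to a fixed triple, gives infinitely many sextuples with at least four strong elements (Remark \ref{rem:min}).

We now turn to $\Q$. Let $\mathcal{G}(u)=\{a,b,c\}$, where
\begin{gather*}
a=\frac{8u(u^2-5)}{(u^2-1)(25-u^2)},\qquad
b=\frac{(u-1)(u-3)(u+5)^2}{2(5-u)(u+1)(u^2-5)},\\
c=\frac{(5-3u)(5-u)(u+1)^2}{2(u-1)(u+5)(u^2-5)}.
\end{gather*}
We call $u\in\Q$ admissible if $u\notin\{0,\pm1,\pm3,\pm5,\pm5/3\}$. Let $C$ be the genus one curve
$$
C:\quad v^2=5u^4-74u^2+325 .
$$
The height of a rational tuple is the largest absolute value of a numerator or a denominator of its elements, written in lowest terms.

\begin{theorem}\label{thm:3}
The set $C(\Q)$ is infinite, and for all but finitely many $(u,v)\in C(\Q)$ the following holds. The set $\mathcal{G}(u)$ is a rational Diophantine triple, $\{a,b\}$ is a strong pair, and as $H\to\infty$ the triple lies in $\gg_u\log H$ rational Diophantine sextuples of height at most $H$.

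Moreover, for each $\nu\in\{0,1,\ldots,6\}$, infinitely many of these triples or their negatives lie in $\gg_u\log H$ such sextuples with exactly $\nu$ negative elements.
\end{theorem}

\begin{remark}
We do not claim that the triples in Theorem \ref{thm:3} are new. They satisfy the regularity condition $(b-c)^2=4(ab+1)(ac+1)$, whose use in this problem is the key idea of \cite{DKP}. The new parts are the signs and the count. The extensions given in \cite{DKP} provide, for each triple, on the order of $\sqrt{\log H}$ sextuples of height at most $H$.
\end{remark}

We have not been able to decide whether a \emph{rational} sextuple can contain a strong triple. Remark \ref{rem:triple} describes what the triples $\mathcal{G}(u)$ give in that direction.

\section{Induced elliptic curves and the construction of \cite{DKMS}}\label{sec:induced}

The results of this section are due to \cite{DKMS} for $k=\Q$. We include the short proofs because we need them over other fields.

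Let $\{a,b,c\}$ be a Diophantine triple over $k$, with $ab+1=r^2$, $ac+1=s^2$ and $bc+1=t^2$. The induced elliptic curve
$$
E=E_{a,b,c}:\quad y^2=(x+ab)(x+ac)(x+bc)
$$
carries the $k$-rational points $P=[0,abc]$ and $S=[1,rst]$. We write
$$
\xi(Q)=\frac{x(Q)}{abc}.
$$
At the points of order $2$, the function $\xi$ takes the values $-1/a$, $-1/b$, $-1/c$.

We use two facts, valid over any field $k_0$ over which the curve and the points in question are defined. First, if $\theta\in k_0$ is a root of the cubic, then $Q\mapsto x(Q)-\theta$ extends to a homomorphism $E(k_0)\to k_0^\times/k_0^{\times2}$ (see \cite[Chapter X]{Sil}). Hence, for $Q\ne\OO$,
\begin{equation}\label{eq:descent}
Q\in P+2E(k_0)\quad\Longrightarrow\quad \frac{x(Q)-\theta}{x(P)-\theta}\ \text{ is a square in }k_0 .
\end{equation}
Second, let $Q\ne\OO,-S$, and let $y=\beta x+\gamma$ be the line through $Q$ and $S$ (the tangent if $Q=S$). Then
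$$
(x+ab)(x+ac)(x+bc)-(\beta x+\gamma)^2=(x-1)(x-x(Q))(x-x(Q+S)),
$$
and at $x=0$ this reads
\begin{equation}\label{eq:line}
\xi(Q)\,\xi(Q+S)+1=\Big(\frac{\gamma}{abc}\Big)^2 .
\end{equation}

\begin{proposition}\label{prop:sextuple}
Suppose that $S$ has order $3$. For all but finitely many $D\in P+2E(k)$, the set
$$
\Sigma(D)=\{a,b,c,\xi(D),\xi(D+S),\xi(D-S)\}
$$
is a Diophantine sextuple over $k$. At most six points $D$ give the same sextuple.
\end{proposition}

\begin{proof}
Only finitely many $D$ satisfy $\xi(D+jS)\in\{0,a,b,c,\infty\}$ for some $j$. An equality between two of the three numbers $\xi(D+jS)$ forces $2D\in\langle S\rangle$, which also has finitely many solutions. For the remaining $D$ the six elements are defined, distinct and nonzero.

Since $S=-2S\in2E(k)$, each of the points $Q=D,D\pm S$ lies in $P+2E(k)$. By \eqref{eq:descent}, the numbers $a\xi(Q)+1$, $b\xi(Q)+1$ and $c\xi(Q)+1$ are squares. Any two of the three points differ by $\pm S$, so \eqref{eq:line} gives the other three conditions. Finally, $\Sigma(D)$ leaves three choices for $\xi(D)$, and hence at most six for $D$.
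\end{proof}

\begin{proposition}\label{prop:order}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $r^2,s^2,t^2$. Then $S$ has order $3$ if and only if $e_2^2=4e_1e_3$. In particular, this is the case if $rst\ne0$ and $1/r+1/s+1/t=0$.
\end{proposition}

\begin{proof}
With $X=x-1$, the curve is $y^2=X^3+e_1X^2+e_2X+e_3$. If $e_3=0$, then $S$ has order $2$, and $e_2\neq0$ because the cubic is separable. So both conditions fail. Otherwise the tangent at $S$ meets the curve where
$$
X^2\Big(X+e_1-\frac{e_2^2}{4e_3}\Big)=0,
$$
so $S$ is a flex exactly when $e_2^2=4e_1e_3$. If the numbers $\rho=1/r$, $\sigma=1/s$, $\tau=1/t$ have sum zero, then
$$
(e_2/e_3)^2=(\rho^2+\sigma^2+\tau^2)^2=4(\rho^2\sigma^2+\rho^2\tau^2+\sigma^2\tau^2)=4e_1/e_3. \qedhere
$$
\end{proof}

In \cite{DKP} the strong elements belong to the fixed triple, which leaves room for at most three of them. To get more, we must answer the following.

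\begin{question}\label{q:1}
For which triples is $\xi(Q)$ strong for infinitely many $Q\in E(k)$?
\end{question}

\section{Strong elements and ramification}\label{sec:ram}

Question \ref{q:1} concerns the double cover $z^2=\xi^2+1$ of $E$. Let $k$ be a number field, and let $g\in k(E)$ have a simple zero over $\overline{k}$. Then $z^2=g$ is a geometrically irreducible ramified cover of $E$, so it has genus at least $2$. By Faltings' theorem \cite{Fal} it has finitely many $k$-rational points. Thus
\begin{equation}\label{eq:faltings}
g(Q)\text{ is a square in $k$ for only finitely many }Q\in E(k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For nonzero $w\in\overline{k}\setminus\{a,b,c\}$, the value $-1/w$ is not taken by $\xi$ at a point of order $2$. Hence $w\xi+1$ has two simple zeros on $E$. Note also that every element which extends $\{a,b,c\}$ to a quadruple equals $\xi(Q)$ for some $Q\in E(k)$.

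Suppose that $i$ or $-i$ is missing from the triple. Then $\xi^2+1=(i\xi+1)(-i\xi+1)$ has a simple zero. By \eqref{eq:faltings}, only finitely many strong elements $d$ extend the triple. For each of them, \eqref{eq:faltings} with $g=d\xi+1$ shows that only finitely many elements extend $\{a,b,c,d\}$. So there are only finitely many sextuples of the kind described in the theorem.
\end{proof}

This leaves the triples $\{a,i,-i\}$, for which the cover is unramified. They depend on one parameter, which we can use to make $S$ a point of order $3$.

\begin{proposition}\label{prop:alpha}
Let $\{a,i,-i\}$ be a Diophantine triple over $k$. Then $S$ has order $3$ if and only if $a^4-22a^2-7=0$.
\end{proposition}

\begin{proof}
Here $r^2,s^2,t^2$ are $1+ia$, $1-ia$, $2$. So $e_1=4$, $e_2=a^2+5$ and $e_3=2(a^2+1)$, and $e_2^2-4e_1e_3=a^4-22a^2-7$. Now apply Proposition \ref{prop:order}.
\end{proof}

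\begin{remark}\label{rem:min}
The polynomial $x^4-22x^2-7$ is the minimal polynomial of $\alpha$ over $\Q(i)$. Suppose that a triple over a number field $k$ has $S$ of order $3$ and lies in infinitely many sextuples with at least four strong elements. By Theorem \ref{thm:2} and Proposition \ref{prop:alpha}, there is then an embedding $K\to k$ which maps $\{\alpha,i,-i\}$ onto this triple.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}

We first check that $\{\alpha,i,-i\}$ is a strong triple over $K$. We have $\sqrt2=(\alpha^2-11)/8\in F$, and
$$
i\cdot(-i)+1=(\sqrt2)^2,\qquad (\pm i)^2+1=0,\qquad \alpha^2+1=(2+2\sqrt2)^2 .
$$
Furthermore $(3+2\sqrt2\pm i\alpha)^2=(6+4\sqrt2)(1\pm i\alpha)$, so
$$
1\pm i\alpha=\Big(\frac{3+2\sqrt2\pm i\alpha}{2+\sqrt2}\Big)^2 .
$$
The induced curve and its two points are
$$
E:\ y^2=(x+1)(x^2+\alpha^2),\qquad P=[0,\alpha],\qquad S=[1,4+2\sqrt2].
$$
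They are defined over $F$, and $\xi=x/\alpha$. Up to scaling, $E$ is the curve $y^2=(\alpha x+1)(x^2+1)$, of the type used in \cite{DP} to extend a strong element to a strong pair. By Proposition \ref{prop:alpha}, the point $S$ has order $3$.

Next we show that $P$ has infinite order. The tangent at $P$ has slope $\alpha/2$, so
$$
x(2P)=\frac{\alpha^2}{4}-1=\frac{7+8\sqrt2}{4}.
$$
Let $w$ be a valuation of $F$ above $2$. The equation of $E$ is $w$-integral, and $w(x(2P))=-2w(2)$. By \cite[Theorem VII.3.4]{Sil}, a torsion point $Q\neq\OO$ with $w(x(Q))<0$ has order $2^n$ for some $n\geq1$, and satisfies $w(x(Q))\ge-2w(2)/2^{n-1}$. So if $2P$ were torsion, it would have order $2$. This is impossible, since the roots of the cubic are algebraic integers.

By Proposition \ref{prop:sextuple}, the odd multiples $D$ of $P$ therefore give infinitely many Diophantine sextuples $\Sigma(D)$ over $K$. Let $Q$ be one of $D,D\pm S$. Then $Q\in P+2E(F)$, and $Q$ has infinite order. By \eqref{eq:descent} with $k_0=F$ and $\theta=-1$, the number
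$$
\alpha\,\xi(Q)+1=x(Q)+1
$$
is a nonzero square in $F$. Consequently
$$
\xi(Q)^2+1=\frac{y(Q)^2}{\alpha^2\,(x(Q)+1)}
$$
is a nonzero square in $F$ as well. Thus all six elements of $\Sigma(D)$ are strong.

In \eqref{eq:line} we have $\gamma\in F$, so $\{\alpha,\xi(D),\xi(D+S),\xi(D-S)\}$ is a strong quadruple over $F$. If $\gamma=0$, then $Q$ lies on the line through $S$ and $(0,0)$, and we discard the finitely many $D$ for which this happens. Finally, $1\pm i\xi(Q)\ne0$ because $\xi(Q)$ is real. This proves Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:3}}

Let $u$ be admissible, let $\{a,b,c\}=\mathcal{G}(u)$, and put
$$
N=u^2-2u+5,\quad p_1=(5-u)(u+1),\quad p_2=(1-u)(u+5),\quad p_3=2(u^2-5).
$$
Then $p_1+p_2+p_3=0$, and
\begin{align*}
N^2-p_1^2&=4u(u-3)(u+5)=ab\,p_1^2,\\
N^2-p_2^2&=4u(u+1)(5-3u)=ac\,p_2^2,\\
N^2-p_3^2&=(u-3)(u+5)(u+1)(5-3u)=bc\,p_3^2 .
\end{align*}
For admissible $u$ the numbers $a,b,c$ are nonzero, and $p_1^2,p_2^2,p_3^2$ are nonzero and distinct. So $\mathcal{G}(u)$ is a rational Diophantine triple, with $r=N/p_1$, $s=N/p_2$ and $t=N/p_3$. By Proposition \ref{prop:order}, the point $S$ has order $3$.

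We have $a=-4up_3/(p_1p_2)=(p_1^2-p_2^2)/(2p_1p_2)$, and expanding gives
\begin{equation}\label{eq:strong}
\begin{gathered}
a^2+1=\Big(\frac{p_1^2+p_2^2}{2p_1p_2}\Big)^2,\qquad
b^2+1=\frac{N^2\,(5u^4-74u^2+325)}{p_1^2p_3^2},\\
c^2+1=\frac{N^2\,(13u^4-74u^2+125)}{p_2^2p_3^2}.
\end{gathered}
\end{equation}
Hence $a$ is always strong, and $\{a,b\}$ is a strong pair when $(u,v)\in C(\Q)$.

The map $(u,v)\mapsto(5u^2,5uv)$ sends $C$ to the curve $Y^2=X(X^2-74X+1625)$. The image of $(23/11,1192/121)\in C(\Q)$ is not integral, so it has infinite order by the Nagell--Lutz theorem. Therefore $C$ is an elliptic curve isogenous to one of positive rank, and $C(\Q)$ is infinite.

\begin{proposition}\label{prop:P}
For every admissible $u$ we have $\xi(P+S)=a$ and $\xi(P-S)=a'$, where
$$
a'=\frac{2(u-1)(u-5)(u^2+2u+5)}{(u+1)(u+5)(u^2-5)} .
$$
The point $P$ has infinite order.
\end{proposition}

\begin{proof}
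For any triple, the addition law gives $\xi(P\pm S)=a+b+c+2abc\mp2rst$. Hence
$$
a\,\xi(P\pm S)+1=(at\mp rs)^2=\Big(\frac{N(N\pm4u)}{p_1p_2}\Big)^2 .
$$
Since $2N(N+4u)=p_1^2+p_2^2$, the upper sign gives $a^2+1$. Since $N-4u=(u-1)(u-5)$, the lower sign gives $N^2/((u+1)(u+5))^2=aa'+1$.

The group $E(\Q)$ contains $\Z/2\Z\times\Z/6\Z$, and by Mazur's theorem \cite{Maz} this is its whole torsion subgroup. Thus
\begin{equation}\label{eq:torsion}
Q\in E(\Q)\text{ has finite order}\quad\Longrightarrow\quad 2Q\in\{\OO,S,-S\}.
\end{equation}
Now $2P\neq\OO$ because $abc\neq0$. If $2P=\pm S$, then $\xi(P\mp S)=\xi(-P)=0$, contrary to $aa'\neq0$.
\end{proof}

The strong element $b$ gives one more point, already considered in \cite{DKP}:
$$
B=\Big[ab^2c,\ abc\cdot rt\cdot\frac{Nv}{p_1p_3}\Big].
$$

\begin{proposition}\label{prop:rank}
For all but finitely many $(u,v)\in C(\Q)$, the points $P$ and $B$ are linearly independent in $E(\Q)$.
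\end{proposition}

\begin{proof}
We regard $E$ as a curve over the function field $\Q(C)$. The automorphism $\iota\colon v\mapsto-v$ fixes $E$, $P$ and $S$, and sends $B$ to $-B$. A relation $mP+nB=\OO$ therefore implies $2mP=2nB=\OO$. By Proposition \ref{prop:P}, we get $m=0$.

Suppose that $B$ has finite order. By \eqref{eq:torsion}, one of the equalities $2B=\OO$, $2B=S$, $2B=-S$ holds at infinitely many points of $C$, and hence identically. Applying $\iota$ gives $2B=-2B$. Together with $6B=\OO$ this yields $2B=\OO$, which is false since $y(B)\ne0$. So $n=0$, and $P,B$ are independent over $\Q(C)$.

The Legendre parameter $(p_1^{-2}-p_2^{-2})/(p_1^{-2}-p_3^{-2})$ of $E$ vanishes at $u=0$ but not identically, so $j(E)$ is not constant. By Silverman's specialization theorem \cite[Theorem III.11.4]{Sil2}, the specialization map on $E(\Q(C))$ is then injective at all but finitely many points of $C(\Q)$.
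\end{proof}

We can now count sextuples. Fix $(u,v)\in C(\Q)$ with $u$ admissible and $P,B$ independent. Let $U$ be a nonempty open arc in the component of $E(\R)$ that contains $P$, and put
$$
D_{m,n}=P+2mP+2nB\in P+2E(\Q),\qquad 1\le m,n\le M .
$$
These points are distinct. The identity component of $E(\R)$ is a circle containing $2P$ and $2B$, and the positive multiples of $2P$ are dense in it. So there is an $L$, depending only on $u$ and $U$, such that for every $n$, any $L$ consecutive values of $m$ include one with $D_{m,n}\in U$. Hence at least $M\lfloor M/L\rfloor$ of our points lie in $U$.

The canonical height is a quadratic form and, suitably normalized, differs from the logarithmic height of $\xi$ by a bounded function. The logarithmic heights of the elements of $\Sigma(D_{m,n})$ are therefore $O_u(M^2)$. Take $M$ to be the integer part of a small multiple of $\sqrt{\log H}$. By Proposition \ref{prop:sextuple}, we obtain $\gg_{u,U}\log H$ sextuples $\Sigma(D)$ of height at most $H$ with $D\in U$. This proves the first part of the theorem.

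It remains to choose $u$ and $U$ so as to control the signs. As $D$ tends to $P$, the five elements $a,b,c,\xi(D+S),\xi(D-S)$ tend to $a,b,c,a,a'$ by Proposition \ref{prop:P}. The sixth element $\xi(D)$ changes sign at $P$, since $x$ is a local coordinate there. At the two points $(\mp23/11,1192/121)$ of $C$, the signs are as follows.
$$
\begin{array}{c|ccccc}
u& a&b&c&\xi(P+S)&\xi(P-S)\\ \hline
-23/11&+&+&+&+&+\\
23/11&-&+&+&-&+
\end{array}
$$
The group $C(\Q)$ is an infinite subgroup of the compact group $C(\R)$, so it has no isolated points. Each row of signs thus occurs for infinitely many points of $C(\Q)$. Taking for $U$ a short arc on one side of $P$ or the other, we get $\nu=0,1$ from the first row and $\nu=2,3$ from the second. Changing the signs of all six elements gives $\nu=4,5,6$. Since $\mathcal{G}(u)$ determines $u$ up to finitely many choices, this completes the proof of Theorem \ref{thm:3}.

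\begin{remark}\label{rem:triple}
By \eqref{eq:strong}, the sextuples of Theorem \ref{thm:3} contain a strong triple over the real field $\Q(\sqrt{13u^4-74u^2+125})$, which has degree at most $2$. The two quartics in \eqref{eq:strong} are separable and coprime, so the curve on which both are squares has genus $5$. By Faltings' theorem, $\mathcal{G}(u)$ is strong over $\Q$ for at most finitely many $u$. For every other triple in Theorem \ref{thm:3}, Theorem \ref{thm:2} shows that all but finitely many of its extensions to a rational sextuple have exactly two strong elements.
\end{remark}

\subsection*{Example}

For $u=-23/11$ we get
$$
\mathcal{G}(u)=\Big\{\frac{4807}{31824},\ \frac{30464}{2223},\ \frac{10881}{1292}\Big\},
$$
which is one of the numerical examples in \cite{DKP}.

In the proof of Theorem \ref{thm:1}, the point $D=3P$ gives the strong sextuple $\{\alpha,i,-i,d,e,f\}$ with
\begin{align*}
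d&=\frac{8(15+8\sqrt2)\,\alpha}{(7+8\sqrt2)^2},\\
e,f&=\frac1\alpha+\frac{(120+92\sqrt2)\big(100926+71262\sqrt2\pm(37237+26312\sqrt2)\,\alpha\big)}{(2167+1552\sqrt2)^2\,\alpha}.
\end{align*}
Numerically, $\alpha\approx4.7237$, $d\approx2.9649$, $e\approx1.7517$ and $f\approx-0.2056$.

\end{document}
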